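# Nonlinear stability of the relative equilibria of two bodies on a sphere of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Lyapunov stability of the relative equilibria of the attracting and repelling two-body problems on $S^n$ with the cotangent potential, for all masses and all $n\ge2$. The only undecided cases form a set of codimension at least two. On $S^2$ they are finite in number, counting all mass ratios together.

## 1. Introduction

Two bodies $x_1,x_2$ of masses $\mu_1,\mu_2$ move on the unit sphere $S^n$ with potential $-\mu_1\mu_2\cot q$, where $q\in(0,\pi)$ is their distance. The map $x_2\mapsto-x_2$ turns the repelling problem into this one [GM, Lemma 2.4]. All our results therefore hold for the repelling problem, with $q$ replaced by $\pi-q$.

A *relative equilibrium* (RE) is a motion given by a one-parameter group of rotations. It is *planar* if it lies in a great $S^2$. We call it *stable* if it is Lyapunov stable modulo $O(n+1)$ under all perturbations, including those that change the energy and the angular momentum.

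### Previous results

* Borisov, García-Naranjo, Mamaev and Montaldi [BGMM] classified the RE on $S^2$ and determined their linear stability. García-Naranjo and Montaldi [GM, Theorems 2.1, 2.2] did the same for repelling bodies.
* On $S^2$ the reduced Hessian is never definite. A KAM analysis in [BGMM] gives numerical evidence that almost all acute attracting RE with unequal masses are stable; see the account in [ABG].
* Andrade, Vidal and Sierpe [AVS] used normal forms to address the nonlinear stability problems on $S^2$ left open in [BGMM].
* Arathoon [Ar] classified the RE on $S^n$, which are generically double rotations of a great $S^3$. He studied their linear stability and Hessians. His Lyapunov stability theorem concerns the four-dimensional Lagrange top.

### Results

For an RE let $v_i=|\dot x_i|$, $v_\pm=v_1\pm v_2$, and
$$c=\cos q,\qquad s=\sin q,\qquad \lambda=\frac{\mu_1+\mu_2}{s^3},\qquad \sigma=2v_1v_2 .$$
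Multiplying both masses by a constant amounts to changing the unit of time. We use this to normalise
$$v_1^2+v_2^2+\lambda c=1. \tag{1}$$
The triple $(\sigma,\lambda,c)$ determines the RE and the mass ratio, up to isometries and exchange of the bodies. It ranges over a three-dimensional set, in which the planar RE form the face $\lambda=c+\sigma$ (see §2). Put
$$A=1+\sigma,\qquad B=1-\sigma,\qquad e_1=\lambda-cB,\qquad e_2=\lambda-cA,$$
$$X=A-\lambda c=v_+^2,\qquad Y=B-\lambda c=v_-^2,\qquad G=AB+\lambda^2-2\lambda c .$$
Define the *twist* $T=\Theta(\sigma,\lambda,c)-\Theta(-\sigma,\lambda,c)$, where
$$\Theta=X\left\{\frac{4(2\sigma G-e_1e_2)(Ae_1-3\lambda\sigma)}{A^3B^2}+\frac{e_1e_2}{2}\left[\frac{3\lambda}{A^3}-\frac{(A+8B)(\lambda-4cB)}{AB^2(A-4B)}\right]-\frac{2ce_1^2}{AB}\right\}. \tag{2}$$

**Theorem 1.** *Consider an RE on $S^n$, $n\geq 2$.*

*(a) If $e_2\le0$, it is stable.*

*Suppose now that $e_2>0$, as is the case for every planar RE.*

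*(b) If $\sigma>1$, it is unstable. If $\sigma=1$, it is stable if and only if $c=0$.*

*(c) If $\sigma=3/5$, it is unstable, although linearly stable.*

*(d) If $\sigma=4/5$, it is stable when $|T|>\frac{200}{3}\sqrt{e_1^3e_2^3XY}$, and unstable when the reverse strict inequality holds.*

*(e) For every other $\sigma<1$, it is stable if $T\ne0$.*

**Theorem 2.** *There is a semialgebraic set $\mathcal E$ of parameters, of dimension at most one and containing only finitely many planar RE, with the following property. Outside $\mathcal E$, equality does not occur in (d), and the RE in (e) are stable even when $T=0$.*

In a planar RE the bodies make angles $\theta_1,\theta_2$ with the axis of rotation, as in [GM], and
$$\sigma=2\sin\theta_1\sin\theta_2,\qquad \lambda=\cos(\theta_1-\theta_2).$$
Let $p(x)=42661x^3-136453x^2-309924x-44010$.

**Corollary 3.** *With finitely many exceptions, a planar RE, attracting or repelling, is unstable exactly in the following cases:*

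* *$\sigma\ge1$, other than $\theta_1=\theta_2=\pi/4$;*
* *$\sigma=3/5$;*
* *$\sigma=4/5$ and $|p(5\lambda)|<283500\,s^2\sqrt{1-\lambda^2}$.*

*Every planar attracting RE with $\cos q\ge\sqrt{2/3}$ is stable, without exception.*

After rescaling, the last statement shows that the continuation of the circular Kepler orbits to curvature $\kappa>0$ in [GM, Theorem 4.1] is stable for all masses whenever $q\sqrt\kappa\le\arccos\sqrt{2/3}$.

**What is new.** To my knowledge, the following are new:

* Theorem 1 for $n\ge3$, both for double rotations and for spatial perturbations of planar RE;
* the closed formula (2);
* Theorem 2, which treats the whole locus of vanishing twist, also on $S^2$.

I have been able to consult only the abstract of [AVS], so I claim no priority for the case $n=2$ of Theorem 1. The RE in $\mathcal E$ remain undecided.

The proof rests on an exact system of equations, (7) below, from which the quartic normal form can be computed by hand. Where the twist vanishes, we show that the sextic coefficient is nonzero by locating one of its poles.

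## 2. The reduced system

Let $\mu=\mu_1+\mu_2$ and $f=\sin^{-3}q$. In the manner of Lagrange, we use the inner products
$$\gamma=x_1\cdot x_2,\quad V_i=|\dot x_i|^2,\quad W=\dot x_1\cdot\dot x_2,\quad y_1=\dot x_1\cdot x_2,\quad y_2=x_1\cdot\dot x_2 .$$
They embed the quotient of phase space by $O(n+1)$ in $\mathbb R^6$. From $\ddot x_1=-V_1x_1+\mu_2f(x_2-\gamma x_1)$ we obtain
$$\begin{aligned}
&\dot\gamma=y_1+y_2,\qquad \dot V_1=2\mu_2fy_1,\qquad \dot y_1=W-\gamma V_1+\mu_2/\sin q,\\
&\dot W=-(V_1+\mu_2\gamma f)y_2-(V_2+\mu_1\gamma f)y_1,
\end{aligned}\tag{3}$$
together with the equations with the indices exchanged. One more differentiation gives
$$\ddot y_1=-(V_1+V_2+\mu\gamma f)\,y_1-2V_1y_2 . \tag{4}$$

The RE are the equilibria of (3). They satisfy $y_i=0$ and
$$\mu_2/s=cv_1^2-W_0,\qquad \mu_1/s=cv_2^2-W_0,\qquad |W_0|\le v_1v_2. \tag{5}$$
It follows that $v_i>0$. Also $v_1^2+v_2^2+\lambda c=(v_1^2+v_2^2-2cW_0)/s^2>0$, which justifies (1). With this normalisation,
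$$2W_0=c-\lambda,\qquad 2\mu_1/s=\lambda s^2-cv_+v_-,\qquad 2\mu_2/s=\lambda s^2+cv_+v_- .$$
Consequently
$$k_1:=\tfrac2s(\mu_1v_1+\mu_2v_2)=v_+e_1,\qquad k_2:=\tfrac2s(\mu_1v_1-\mu_2v_2)=v_-e_2. \tag{6}$$
In particular $e_1>0$. Since $Y\ge0$, the condition $\sigma\ge1$ forces $c\le0$, and hence $e_2>0$.

The RE is planar when its two velocities are linearly dependent. By (5) this means $W_0=-v_1v_2$, that is, $\lambda=c+\sigma$. Then $v_i=\omega\sin\theta_i$ and $q=\theta_1+\theta_2$, and (1) says that the angular speed $\omega$ equals $1$.

### Coordinates centred at an RE

From now on $c,s,v_i$ are the constants of a fixed RE. Define $a,b,\alpha,\beta,\xi$ by
$$V_1=v_1^2+\tfrac{2\mu_2v_1}{s}(a+b),\qquad V_2=v_2^2+\tfrac{2\mu_1v_2}{s}(a-b),$$
$$y_1=s^2v_1(\alpha+\beta),\qquad y_2=s^2v_2(\alpha-\beta),\qquad \cot q=(c+\xi)/s .$$
Put $w=s^2/\sin^2q=1+2c\xi+\xi^2$. If $H$ is the energy and $H_0$ its value at the RE, set
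$$K=\frac{H-H_0}{2\sigma s\mu_1\mu_2}=\frac{v_+a+v_-b-\xi}{2\sigma s^2}.$$
Using (6), we have
$$V_1+V_2=1-\lambda c+2\lambda s^2(v_+a+v_-b)-k_1a-k_2b,\qquad \mu\gamma f=\lambda(c+\xi)w,$$
$$2V_1v_2/v_1=\sigma+(k_1-k_2)(a+b),\qquad 2V_2v_1/v_2=\sigma+(k_1+k_2)(a-b).$$
Substitution in (3) and (4) gives the exact equations
$$\begin{aligned}
\dot a&=w^{3/2}\alpha,&\qquad \ddot\alpha+(A+\lambda\Psi)\alpha&=k_2(2b\alpha-a\beta)+k_1b\beta,\\
\dot b&=w^{3/2}\beta,& \ddot\beta+(B+\lambda\Psi)\beta&=k_1(2a\beta-b\alpha)+k_2a\alpha,
\end{aligned}\tag{7}$$
where $\Psi=3\xi+3c\xi^2+\xi^3+4\sigma s^4K$. They have a formal symmetry, denoted by $*$:
$$\sigma\leftrightarrow-\sigma,\qquad v_+\leftrightarrow v_-,\qquad (a,\alpha)\leftrightarrow(b,\beta).$$

We need two more identities. On $K=0$ we have $V_1-V_2=v_+v_-(1+c\xi)+\lambda s^2(v_-a+v_+b)$. There, the equation for $\dot y_1-\dot y_2$ reads
$$\frac{d}{dt}(v_-\alpha+v_+\beta)=-w^{-1/2}\big[v_+v_-\xi+\lambda(c+\xi)(v_-a+v_+b)\big]. \tag{8}$$

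The angular momentum $M=\sum\mu_i\,x_i\wedge\dot x_i$ satisfies
$$|M|^2=\mu_1^2V_1+\mu_2^2V_2+2\mu_1\mu_2(\gamma W-y_1y_2).$$
Using this to eliminate $\gamma W$ from $\gamma\ddot\gamma$ gives
$$\frac{d}{dt}(\gamma\dot\gamma)=\dot\gamma^2+2y_1y_2+(V_1+V_2)\sin^2q-\mu\cot q+\frac{|M|^2-2\mu H}{\mu_1\mu_2}.$$
When $H$ and $|M|$ have their values at the RE, this becomes
$$\frac1{s^2}\frac{d}{dt}(\gamma\dot\gamma)=s^2\big[(v_+\alpha+v_-\beta)^2+\sigma(\alpha^2-\beta^2)\big]+\frac{v_+e_2a+v_-e_1b-(1-\lambda c)\xi^2}{w}-\lambda\xi. \tag{9}$$

### Hamiltonian structure

The Poisson brackets of the six inner products are polynomials in them, independent of $n$. For $n=3$ the image of phase space has interior, so these polynomials define a Poisson structure on $\mathbb R^6$. It has two independent Casimirs: $|M|^2$, and the Gram determinant $\Delta$ of $x_1,x_2,\dot x_1,\dot x_2$, which is proportional to $|M\wedge M|^2$. Its rank is therefore at most four. We multiply the bracket by $2\sigma s\mu_1\mu_2$, so that $K$ is the Hamiltonian.

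The kinetic energy of the first body generates its geodesic flow, along which $\dot y_1=-\gamma V_1$, $\dot y_2=W$ and $\dot V_2=0$. The same holds with the indices exchanged. By time reversal, $\{y_1,y_2\}$ vanishes when $y_1=y_2=0$. At the RE we thus find
$$\{a\pm b,\alpha\pm\beta\}=2\sigma c,\qquad \{a\pm b,\alpha\mp\beta\}=2(\lambda-c).$$
Hence
$$\{a,\alpha\}=e_1,\qquad\{b,\beta\}=-e_2,$$
and the other brackets of these four functions vanish there.

Suppose $e_2\ne0$. Then the rank is four near the RE, so there are analytic local coordinates consisting of four Darboux coordinates and two Casimirs. Let $\mathcal L$ be the local symplectic leaf through the RE. The functions $a,b,\alpha,\beta$ are coordinates on it.

Points of $\mathcal L$ are reached from the RE by Hamiltonian flows of invariant functions, so they are actual states on the given sphere $S^n$. It therefore suffices to prove stability in $\mathbb R^6$, or instability on $\mathcal L$.

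The linearised equations $\dot a=\alpha$, $\dot b=\beta$ determine the quadratic part of $K|_{\mathcal L}$ up to a quadratic form in $a,b$. The equations $\ddot\alpha=-A\alpha$, $\ddot\beta=-B\beta$ determine that form. The result is
$$K_2=\frac{\alpha^2+Aa^2}{2e_1}-\frac{\beta^2+Bb^2}{2e_2}. \tag{10}$$
If $\sigma>1$, there is a positive eigenvalue $\sqrt{-B}$, and the RE is unstable.

## 3. Proof of Theorem 1(a)

An equilibrium that is isolated in a joint level set of first integrals is stable, because the sum of the squared deviations of the integrals is a Lyapunov function. If $e_2<0$, then $B>0$ and (10) is positive definite. The principle then applies to $K$ and the two local Casimirs.

Let $e_2=0$. Let $\pi_i$ be the component of $\mu_i\dot x_i$ orthogonal to the plane of $x_1,x_2$, and let $\ell$ be the component of $M$ in that plane. Write $\Gamma$ and $\Pi$ for the Gram matrices of $(x_1,x_2)$ and $(\pi_1,\pi_2)$. Then
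$$|M|^2=\ell^2+\operatorname{tr}(\Gamma\Pi),\qquad \mu_1^2\mu_2^2\Delta=\det(\Gamma\Pi).$$
At the RE we have $\mu_1v_1=\mu_2v_2$ by (6), and $W_0=-cv_1v_2$. So $\ell=0$ and $\Gamma\Pi=\rho I$, with $\rho=\mu_1^2v_1^2s^2$.

In any state, $\Gamma\Pi$ is diagonalisable with nonnegative eigenvalues. By the arithmetic-geometric mean inequality, every state with the same $|M|$ and $\Delta$ as the RE has $\ell=0$ and $\Pi=\rho\Gamma^{-1}$. Such a state is determined modulo $O(n+1)$ by $(q,\dot q)$. (This is the Kepler-type subsystem noted in [Ar].) With $\nu=\mu_1\mu_2/\mu$, its energy is
$$\frac\nu2\dot q^2+\frac{\rho}{2\nu}(1+\cot^2q)-\mu_1\mu_2\cot q .$$
The unique minimum is at $\dot q=0$, $\cot q=\nu\mu_1\mu_2/\rho$. By (5) this point is the RE. So the RE is the only reduced state with its values of $H,|M|,\Delta$, and it is stable. ∎

## 4. The normal form

Assume $e_2>0$ and $\sigma<1$. Put $\Omega_1=\sqrt A$ and $\Omega_2=\sqrt B$. Take complex Darboux coordinates on $\mathcal L$, scaled to have linear parts
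$$z_1=\frac{\Omega_1a-i\alpha}{\sqrt{2e_1}},\qquad z_2=\frac{\Omega_2b-i\beta}{\sqrt{2e_2}}.$$
Write $z_1=\sqrt{E_1}\,e^{i\phi_1}$ and $z_2=\sqrt{E_2}\,e^{-i\phi_2}$. The actions conjugate to $\phi_j$ are $I_j=E_j/\Omega_j$, and $K_2=E_1-E_2$.

The resonances of order at most four are $\Omega_1=2\Omega_2$, at $\sigma=3/5$, and $\Omega_1=3\Omega_2$, at $\sigma=4/5$. Let $O_k$ denote terms of degree at least $k$. Birkhoff normalisation gives
$$\begin{aligned}
K&=E_1-E_2+2\operatorname{Re}(\varrho_2\bar z_1z_2^2)+O_4 &&(\sigma=3/5),\\
K&=E_1-E_2+N_2(E_1,E_2)+2\operatorname{Re}(\varrho_3\bar z_1z_2^3)+O_5 &&(\sigma\ne3/5).
\end{aligned}$$
Here $N_2$ is a quadratic form, and the $\varrho_3$ term is present only for $\sigma=4/5$. Put $D_2=N_2(1,1)$.

**Proposition 4.** *For $\sigma\neq3/5$ we have $D_2=T/8$. At $\sigma=3/5$, $\varrho_2$ is real and nonzero. At $\sigma=4/5$,*
$$\varrho_3=-\tfrac{25}{6}\,v_+v_-(e_1e_2)^{3/2}. \tag{11}$$

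*Proof.* We compute $D_2$ by the Lindstedt–Poincaré method. It depends continuously on $(c,v_1,v_2,W_0)$, with the masses defined by (5). We may therefore assume $c\ne0$ and $\sigma\ne4/5$.

Parametrise $\mathcal L\cap\{K=0\}$ by $(\varepsilon,\phi_1,\phi_2)$, where $E_2=2\varepsilon^2$. Then $E_1=2\varepsilon^2+O(\varepsilon^4)$ and $\dot\varepsilon=O(\varepsilon^4)$. Moreover
$$\dot\phi_1^2=A+\varepsilon^2\delta_A+O(\varepsilon^3),\qquad \dot\phi_2^2=B+\varepsilon^2\delta_B+O(\varepsilon^3)$$
for constants $\delta_A,\delta_B$. Hamilton's equations and Euler's identity give
$$\delta_A/A-\delta_B/B=8D_2. \tag{12}$$

Expand $a=\varepsilon a_1+\varepsilon^2a_2+\cdots$ and $\alpha=i(\varepsilon\alpha_1+\varepsilon^2\alpha_2+\cdots)$. Expand $b$ and $\xi=v_+a+v_-b$ like $a$, and $\beta$ like $\alpha$. With
$$u_1=\sqrt{e_1/A}\,e^{i\phi_1},\qquad u_2=\sqrt{e_2/B}\,e^{-i\phi_2},$$
we have
$$a_1=u_1+\bar u_1,\quad \alpha_1=\Omega_1(u_1-\bar u_1),\quad b_1=u_2+\bar u_2,\quad \beta_1=\Omega_2(u_2-\bar u_2).$$
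The second-order terms are quadratic forms in the $u_j,\bar u_j$. We now compare Taylor coefficients in (7)–(9).

*Step 1: oscillating terms of second order.* With dots taken along the linear flow, (7) gives
$$\ddot\alpha_2+A\alpha_2=-3\lambda\xi_1\alpha_1+k_2(2b_1\alpha_1-a_1\beta_1)+k_1b_1\beta_1,\qquad \dot a_2=i(\alpha_2+3c\xi_1\alpha_1). \tag{13}$$
Write $\Omega=\Omega_1$, $r=\Omega_2$ and
$$h=\frac{e_1}{r(2\Omega+r)}+\frac{c(\Omega+r)}{r},\qquad h^*=\frac{e_2}{\Omega(\Omega+2r)}+\frac{c(\Omega+r)}{\Omega}.$$
Solving (13) gives the following coefficients.

| monomial | in $a_2$ | in $\alpha_2$ |
|---|---|---|
| $u_1^2$ | $v_+\left(\frac{\lambda}{2A}+\frac{3c}2\right)$ | $v_+\lambda/\Omega$ |
| $u_2^2$ | $\frac{k_1}{2(A-4B)}$ | $\frac{rk_1}{A-4B}$ |
| $u_1u_2$ | $v_-h$ | $v_-\big((\Omega+r)h-3c\Omega\big)$ |

For $u_1\bar u_2$, replace $r$ by $-r$. The coefficients of $b_2,\beta_2$ follow by the symmetry $*$. The means of $\alpha_2$ and $\beta_2$ vanish.

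*Step 2: the means $\langle a_2\rangle,\langle b_2\rangle$.* At order $\varepsilon^2$, the left sides of (8) and (9) have zero mean over the angles. We have $\langle a_1^2\rangle=2e_1/A$ and $\langle b_1^2\rangle=2e_2/B$.

The right side of (8) is $-(v_-Aa+v_+Bb)-\xi(v_-e_2a+v_+e_1b)+O_3$. Hence
$$v_-A\langle a_2\rangle+v_+B\langle b_2\rangle=-\frac{4v_+v_-e_1e_2}{AB}.$$

In (9) the linear part is $-c(v_+Aa+v_-Bb)$. After averaging, the coefficient of $\langle a_1^2\rangle$ is
$$s^2A(X+\sigma)-X(1-\lambda c+2ce_2)=2\sigma X-ce_2(1-\lambda c).$$
The coefficient of $\langle b_1^2\rangle$ is its image under $*$. Using $Be_1X-Ae_2Y=2c\sigma G$ and dividing by $c$, we get
$$v_+A\langle a_2\rangle+v_-B\langle b_2\rangle=\frac{8\sigma^2G-4e_1e_2(1-\lambda c)}{AB}.$$
Since $X-Y=2\sigma\ne0$, these two equations have the unique solution
$$\langle a_2\rangle=v_+\frac{4\sigma G-2e_1e_2}{A^2B},\qquad \langle b_2\rangle=-v_-\frac{4\sigma G+2e_1e_2}{AB^2}.$$

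*Step 3: third order.* The forcing term in the $\alpha$-equation is
$$\begin{aligned}F={}&-3\lambda(\xi_1\alpha_2+\xi_2\alpha_1+c\xi_1^2\alpha_1)+k_1(b_1\beta_2+b_2\beta_1)\\&+k_2(2b_1\alpha_2+2b_2\alpha_1-a_1\beta_2-a_2\beta_1).\end{aligned} \tag{14}$$
Its $e^{i\phi_1}$ harmonic must equal $-\delta_A\Omega u_1$. Put
$$n_1=c+\frac{e_1}{B-4A}=\frac{\lambda-4cA}{B-4A},\qquad n_2=n_1^*=\frac{\lambda-4cB}{A-4B}.$$
There are three contributions to $\delta_A$. The means contribute
$$3\lambda v_+\langle a_2\rangle+(3\lambda-2e_2)v_-\langle b_2\rangle .$$
The terms $u_1^2\bar u_1$ contribute
$$\frac{e_1e_2}{2A}\left(\frac{3\lambda X}{A}+Yn_1\right).$$
For the terms $u_1u_2\bar u_2$, use the identity $(2e_2-3\lambda)(\Omega+r)+e_2r=-\Omega r(2\Omega+r)h$. They contribute
$$\frac{e_2}{B}\sum_{r=\pm\Omega_2}\Big\{Y\big[r(2\Omega+r)h^2-6c^2A\big]-Xe_1h^*\Big\}=\frac{2e_2}{B}\big\{Y(e_1n_1+ce_2)-Xe_1n_2\big\}.$$

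By symmetry, $\delta_B=\delta_A^*$. In $\delta_A/A-\delta_B/B$, the terms carrying the factor $X$ add up to
$$\left(\frac{3\lambda}{A}-\frac{3\lambda-2e_1}{B}\right)v_+\langle a_2\rangle+Xe_1e_2\left(\frac{3\lambda}{2A^3}-\frac{A+8B}{2AB^2}\,n_2\right)-\frac{2cXe_1^2}{AB}=\Theta .$$
The remaining terms give $-\Theta^*$. By (12), $D_2=T/8$.

*Step 4: resonant coefficients.* Let $\Omega_1=m\Omega_2$ with $m=2$ or $3$. We have
$$\dot z_1=i\Omega_1\,\partial K/\partial\bar z_1,\qquad \alpha=i\sqrt{e_1/2}\,(z_1-\bar z_1)+O_2 .$$
So the coefficient of $z_2^m$ in $\ddot\alpha+A\alpha$ is $-2iA\sqrt{e_1/2}\,\varrho_m$. Therefore
$$-2A\sqrt{e_1/2}\;\varrho_m=F_m\,(e_2/2B)^{m/2},$$
where $F_2$ is the coefficient of $u_2^2$ in the forcing term of (13), and $F_3$ is the coefficient of $u_2^3$ in (14).

First, $F_2=k_1\Omega_2\neq0$. Second, when $A=9B$ and $B=1/5$, the table gives
$$F_3=\Omega_2v_-k_1\left[\frac{3e_2-6\lambda}{10B}+\frac32\Big(\frac\lambda B+c\Big)\right]=6\,\Omega_2v_+v_-e_1^2 .$$
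This yields (11). The same computation with $\bar z_2^3$ gives the same value for the coefficient of $z_1\bar z_2^3$. ∎

## 5. Proof of Theorem 1(b)–(e)

The criteria in this section are due to Arnold, Markeev [Ma] and Sokol'skii [So]; see also [CM]. We include the stability argument because we need it for perturbations that leave the leaf. We quote two results.

**Small twist theorem** ([Mo]; see also [SM, §§32–34]). *Let $\tau$ be smooth on $[1,2]$ with $\tau'\ne0$, and let $\omega_0\in\mathbb R$. There exist $l$ and $\delta>0$ such that the following holds for all $0<\eta\le1$. Every exact symplectic map of the annulus $1\le J\le2$ that is $\delta\eta$-close in $C^l$ to $(\phi,J)\mapsto(\phi+\omega_0+\eta\tau(J),J)$ has an invariant circle which is a graph over $\phi$.*

**Sokol'skii's instability theorem** [So]. *Suppose an analytic Hamiltonian has quadratic part $\Omega_1I_1\pm\frac12P^2$, where $\Omega_1\ne0$ and $(Q,P)$ is the second canonical pair. If its coefficient of $Q^3$ is nonzero, the origin is unstable.*

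**Lemma 5.** *The RE is stable in each of the following cases.*

*(i) $K|_{\mathcal L}=N(E_1,E_2)+O_{2m+1}$, where $N=E_1-E_2+\cdots$ is a polynomial of degree at most $m$, and $N(E,E)=DE^m$ with $D\ne0$, $m\ge2$.*

*(ii) $\sigma=4/5$ and $|D_2|>2|\varrho_3|$.*

*(iii) $K|_{\mathcal L}=E_1-\frac12P^2-CQ^4+\cdots$ with $C>0$. Here $Q$ has weight 1, the variables $P,z_1,\bar z_1$ have weight 2, and the omitted terms have weight at least 5.*

*Proof.* Solve $K=0$ for $I_1$ and use $\phi_1$ as time. The second canonical pair then evolves under the time-periodic Hamiltonian $-I_1$. We claim that, on a rescaled annulus $1\le J\le 2$ around the origin, this Hamiltonian takes the form
$$\omega_0J+\varepsilon^k\chi J^{j}+O(\varepsilon^{k+1}),\qquad \chi\ne0,\quad j>1, \tag{15}$$
with the error bounded in every $C^l$ norm.

In case (i), put $I_2=\varepsilon^2J$. This gives (15) with $k=2m-2$ and $j=m$.

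In case (ii), put $I_2=\varepsilon^2J'$ and $\phi=\phi_2+\phi_1/3$, and work on the triple cover $\phi_1\in\mathbb R/6\pi\mathbb Z$. The leading term is a nonzero multiple of $\varepsilon^2J'^2(D_2+2\varrho_3\cos3\phi)$. The last factor never vanishes, so the level curves are closed. By homogeneity, action-angle variables give (15) with $k=j=2$.

In case (iii), rescale $Q$ by $\varepsilon$ and $P$ by $\varepsilon^2$. The leading term is $-\varepsilon(\frac12P^2+CQ^4)/\Omega_1$. Action-angle variables give (15) with $k=1$ and $j=4/3$.

Fix $\varepsilon$ so small that the period map of (15) satisfies the hypothesis of the twist theorem with $\eta=\varepsilon^k$ and with $\delta/2$ in place of $\delta$. Use the same four Darboux coordinates on the nearby leaves. For energy and Casimir values close enough to those of the RE, the same reduction gives an exact symplectic map that still satisfies the hypothesis.

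Its invariant circle sweeps out a torus that no orbit on that level can cross. An orbit starting close enough to the RE therefore keeps its second canonical pair of size $O(\varepsilon)$. Conservation of $K$ then keeps $z_1$ of size $O(\varepsilon)$. Since $\varepsilon$ can be taken arbitrarily small, the RE is stable. ∎

Proposition 4 and Lemma 5 prove (e) and the stability assertion of (d).

**Resonant instability.** Let $\Omega_1=m\Omega_2$ and $\psi=\phi_1+m\phi_2$. Put $g(\psi)=2\varrho_2\cos\psi$ if $m=2$, and $g(\psi)=D_2+2\varrho_3\cos\psi$ if $m=3$. On $K=0$, with $E=E_2$, Hamilton's equations give
$$\dot\psi=\tfrac{m+1}2\,\Omega_1E^{(m-1)/2}\big(g(\psi)+O(\sqrt E)\big),\qquad \dot E=-\Omega_1E^{(m+1)/2}\big(g'(\psi)+O(\sqrt E)\big).$$
In case (c), and under the instability hypothesis of (d), $g$ has a zero $\psi_0$ with $g'(\psi_0)<0$. Choose $\delta$ small, and then $E_0$ small. An orbit in the region $|\psi-\psi_0|\le\delta$, $0<E\le E_0$ cannot leave through the sides. In this region $\dot E\ge C E^{(m+1)/2}$ for some $C>0$. So the orbit reaches $E=E_0$, however small $E$ is initially. This proves (c) and completes (d).

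**The case $\sigma=1$, $c\ne0$.** Here $v_-^2=-\lambda c\ne0$. Take Darboux coordinates whose linear parts $Q,P$ are proportional to $b,\beta$. The linearised vector field vanishes on the $Q$-axis. Hence the coefficient of $b^2$ in $\dot\beta|_{\mathcal L}$ is a nonzero multiple of the coefficient of $Q^3$ in $K$.

Differentiating $\dot\beta$ shows that the coefficient of $b\beta$ in $\ddot\beta$ is twice the coefficient of $b^2$ in $\dot\beta$. By (7) it equals $-3\lambda v_-\neq0$. Sokol'skii's theorem gives instability.

**The case $\sigma=1$, $c=0$.** Here $\mu_1=\mu_2=\lambda/2$, $v_i^2=1/2$ and $W_0=-\lambda/2$. Use $\gamma$, $d=(V_1-V_2)/2$, $y_1$, $y_2$ as coordinates on $\mathcal L$. Give $d$ weight 1 and $\gamma$ weight 2. On $y_1=y_2=0$ the Casimirs give
$$\tfrac12(V_1+V_2)+\gamma W=\tfrac12,\qquad (1-\gamma^2)(V_1V_2-W^2)=\text{const}.$$
Up to terms of higher weight, it follows that
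$$W-W_0=-\frac\gamma2+\frac{d^2}\lambda,\qquad H-H_0=\frac{\mu_1}{2}\Big(\gamma-\frac{d^2}{\lambda}\Big)^2-\frac{\mu_1d^4}{2\lambda^2}.$$
By time reversal, $H|_{\mathcal L}$ is even in $(y_1,y_2)$. So eliminating the three nondegenerate variables by the splitting lemma leaves a function whose leading term is a negative quartic. This property does not depend on the coordinates.

In Darboux coordinates with $K_2=E_1-\frac12P^2$ there is therefore no $Q^3$ term. Complete the squares in the part of weight four, using the canonical transformations generated by $Q^2\operatorname{Re}z_1$, $Q^2\operatorname{Im}z_1$ and $Q^3$. The result has the form in Lemma 5(iii), so the RE is stable. This completes the proof of Theorem 1. ∎

## 6. The planar twist

On the face $\lambda=c+\sigma$ we have
$$e_1=\sigma(1+c),\quad e_2=\sigma(1-c),\quad X=(1-c)(1+\lambda),\quad Y=(1+c)(1-\lambda),\quad G=s^2 .$$
Substitution in (2) gives $T=\sigma^2s^2\big(\vartheta(\sigma,\lambda)+\vartheta(-\sigma,-\lambda)\big)$, where $c=\lambda-\sigma$ and
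$$\frac{\vartheta}{1+\lambda}=(1-c)\left[\frac{4(2-\sigma)\big(AB-(2-\sigma)\lambda\big)}{A^3B^2}+\frac{3\lambda}{2A^3}-\frac{(A+8B)(\lambda-4cB)}{2AB^2(A-4B)}\right]-\frac{2c(1+c)}{AB}.$$
Collecting powers of $\lambda$, with $t=\sigma^2$, we obtain
$$T=\frac{2t(1-c^2)\,\mathcal P}{(1-t)^3(9-25t)},\qquad \mathcal P(\sigma,\lambda)=P_0+P_1\sigma\lambda+P_2\lambda^2+P_3\sigma\lambda^3, \tag{16}$$
where
$$\begin{aligned}P_0&=4(1-t)^2(18-29t-5t^2),& P_1&=4(1-t)(45-124t-17t^2),\\ P_2&=-3(36-195t+272t^2+47t^3),& P_3&=-3(75-204t-31t^2).\end{aligned}$$

We record two facts.

**(F1)** For no $\sigma\in(0,1)$ does $\mathcal P(\sigma,\cdot)$ vanish identically. Indeed $P_0>0$ for $0<t\le\frac12$, and $P_1<0$ for $\frac12\le t<1$.

**(F2)** We have $\mathcal P(4/5,\lambda)=12\cdot5^{-8}\,p(5\lambda)$. This cubic does not vanish where $\lambda=\pm1$ or $c=\pm1$, because
$$p(5)=327670,\quad p(-5)=-7238340,\quad p(9)=17213850,\quad p(-1)=86800 .$$

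Since $p(4)=-736650$, the cubic has a root with $4/5<\lambda<1$. The planar RE with $\sigma=4/5$ are unstable near that root and stable near $\lambda=1$. Thus both alternatives in Theorem 1(d) occur.

## 7. Vanishing twist

Assume $e_2>0$ and $\sigma<1$. Resonances of order at most six occur only for $\sigma$ in
$$\Sigma=\{3/5,\ 4/5,\ 5/13,\ 15/17,\ 12/13\}.$$
For other $\sigma$, the Birkhoff normal form $K=N(E_1,E_2)+O_7$ defines $D_3$ by $N(E,E)=D_2E^2+D_3E^3$. If $D_2=0$ and $D_3\neq0$, the RE is stable by Lemma 5(i).

**Lemma 6.** *Let $\sigma\notin\Sigma$. Suppose there is a ring homomorphism $\varphi:\mathbb Q[\sigma,\lambda,c]\to\mathbb C$ with*
$$\varphi(\sigma)=4/5,\qquad \varphi\big((1-c^2)e_1e_2XY\big)\ne0 .$$
*Then $D_3\ne0$.*

*Proof.* By Chevalley's extension theorem, there is a valuation ring $\mathcal O$ of $\mathbb C$ containing $\mathbb Q[\sigma,\lambda,c]$ whose maximal ideal $\mathfrak m$ meets this subring in $\ker\varphi$. Since $\mathcal O$ is integrally closed, the numbers $i,s,v_\pm,\Omega_j,\sqrt{2e_j}$ are units of $\mathcal O$. So are $v_1,v_2$, because $2v_1v_2=\sigma$. The masses lie in $\mathcal O$.

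In the coordinates $a,b,\alpha,\beta,\xi,W-W_0$, both $K$ and the bracket have Taylor coefficients in $\mathcal O$. To see that no division by a mass occurs, write the rescaled bracket as $2\sigma s(\mu_2\{\,,\}_1+\mu_1\{\,,\}_2)$, where $\{\,,\}_j$ is the bracket of body $j$ with unit mass. Every bracket with $V_1$ then carries the factor $\mu_2$, and every bracket with $V_2$ carries the factor $\mu_1$.

The Taylor series of $\mathcal L$, and of Darboux coordinates on it, are computed recursively. The only divisions are by integers and by the units listed above. So we may choose $z_1,z_2$ such that, up to degree six, $K$ and the six coordinates have Taylor coefficients in $\mathcal O$.

Modulo $\mathfrak m$ we have $\Omega_1\equiv\pm3\Omega_2$. Exchanging $z_2$ with $\bar z_2$ and $\Omega_2$ with $-\Omega_2$ if necessary, assume the sign is $+$. Every divisor of order at most four is then a unit, except $\pm(\Omega_1-3\Omega_2)$. Normalising all terms with unit divisors gives
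$$K=E_1-E_2+N_2+\varrho\,\bar z_1z_2^3+\varrho'z_1\bar z_2^3+K_5+K_6+O_7,$$
with coefficients in $\mathcal O$.

The derivation of (11) only compares Taylor coefficients in (7). It is therefore valid over the field $\mathcal O/\mathfrak m$, where it gives
$$\varrho\varrho'\equiv\tfrac{625}{36}\,e_1^3e_2^3XY\not\equiv0 .$$

Now remove the two remaining quartic monomials by a Lie transformation. This adds to the mean of $K_6$ the term
$$-\varrho\varrho'\,\frac{(\partial_{I_1}+3\partial_{I_2})(E_1E_2^3)}{\Omega_1-3\Omega_2}.$$
Removing $K_5$ does not affect degree six, since there are no cubic terms. Hence
$$D_3\in-\varrho\varrho'\,\frac{\Omega_1+9\Omega_2}{\Omega_1-3\Omega_2}+\mathcal O .$$
The numerator is a unit, and the denominator is a nonzero element of $\mathfrak m$. So $D_3\notin\mathcal O$, and in particular $D_3\ne0$. ∎

**Proof of Theorem 2.** Among the RE with $e_2>0$ and $\sigma<1$, let $\mathcal E$ be the union of three sets:

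1. those with $\sigma=4/5$ and equality in Theorem 1(d);
2. those with $\sigma\in\{5/13,15/17,12/13\}$ and $T=0$;
3. those with $\sigma\notin\Sigma$ and $T=D_3=0$.

Outside $\mathcal E$ the assertions of the theorem hold, by Lemma 5(i). The set $\mathcal E$ is semialgebraic, because $D_3$ is computed by field operations and square roots. It remains to bound its size.

For each of the finitely many $\sigma$ involved, the first two sets satisfy a polynomial equation in $(\lambda,c)$. This equation is nontrivial even on the planar line: for set 1 by (F2) at $\lambda=1$, and for set 2 by (F1). These two sets therefore have the required size.

*The planar part of set 3.* Take a planar RE with $\mathcal P(\sigma,\lambda)=0$, where $\sigma$ and $\lambda$ are not both algebraic. By (F1), $\sigma$ is transcendental. The ideal of polynomial relations between $\sigma$ and $\lambda$ over $\mathbb Q$ is generated by an irreducible factor $\Phi$ of $\mathcal P$, and $\Phi$ involves $\lambda$.

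The degree of $\mathcal P$ in $\lambda$ does not drop at $\sigma=4/5$, so neither does that of $\Phi$. Hence $\Phi(4/5,\lambda')=0$ for some $\lambda'\in\mathbb C$, and $(\sigma,\lambda)\mapsto(4/5,\lambda')$ defines a homomorphism $\varphi$. On the planar face,
$$(1-c^2)e_1e_2XY=\sigma^2(1-c^2)^3(1-\lambda^2),$$
and (F2) shows that $\varphi$ does not annihilate this element. By Lemma 6, $D_3\neq0$.

The planar part of set 3 thus consists of algebraic points. Being countable and semialgebraic, it is finite.

*All of set 3.* By (2), $\mathcal N=A^3B^3(9-25\sigma^2)\,T$ is a polynomial of degree at most five in $(\lambda,c)$. By (16), its degree at $\sigma=4/5$ is exactly five.

Take a point of $T=0$ of transcendence degree two over $\mathbb Q$. Its ideal is generated by an irreducible factor $\Phi$ of $\mathcal N$. By (F1), $\Phi$ is not a polynomial in $\sigma$ alone. As before, its degree does not drop at $\sigma=4/5$. So $\Phi(4/5,\lambda,c)=0$ is a nonempty complex curve, contained in $T(4/5,\lambda,c)=0$.

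We check that $T(4/5,\cdot,\cdot)$ does not vanish identically on any component of $(1-c^2)e_1e_2XY=0$.

* The irreducible conics $X=0$ and $Y=0$ contain the points of the planar line with $\lambda=-1$ and $\lambda=1$, respectively. There $T\ne0$, by (F2).
* The lines $e_1=0$ and $e_2=0$ pass through $\lambda=c=0$. The linear part of $T$ at this point is $8\sigma(Ae_1+Be_2)/(AB)$, which vanishes on neither line.
* On the lines $c=\pm1$ we have $T(4/5,0,\pm1)=\pm608/175$.

The curve therefore contains a point at which $(1-c^2)e_1e_2XY\ne0$. This point defines a homomorphism as in Lemma 6, so $D_3\ne0$.

Every point of set 3 thus has transcendence degree at most one, and the set lies in a countable union of algebraic curves. Being semialgebraic, it has dimension at most one. ∎

**Proof of Corollary 3.** The classification follows from Theorems 1 and 2 by inserting (16) and (F2) into the inequality of Theorem 1(d).

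Now let $c\ge\sqrt{2/3}$. Since $c<\lambda\le1$, we have
$$\sigma<0.184,\qquad t<0.034,\qquad \lambda>0.8,\qquad \lambda^2\ge\tfrac23+\sigma\lambda .$$
In this range
$$P_0\le72-250t,\qquad P_1\le180,\qquad P_2\le-108+585t<-88,\qquad P_3<-204 .$$
Therefore
$$\mathcal P\le(72-250t)+(-72+390t-88\sigma\lambda)+44\sigma\lambda=\sigma(140\sigma-44\lambda)<0 .$$
So $T\neq0$, and Theorem 1(e) applies. ∎
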